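# Homotopy Gerstenhaber algebras, brace trees and little disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tamarkin's theorem that Hochschild cochains form a homotopy Gerstenhaber algebra extending the Gerstenhaber bracket. The proof rests on a convexity argument and on the Stokes formula for a cube. It uses no associators, no quantization of Lie bialgebras and no solution of Deligne's conjecture.

**Contents**

0. Introduction.
1. Homotopy Gerstenhaber algebras and $L_\infty$ elements.
2. Brace trees and little disks.
3. Formality theorem for little disks.
4. The homotopy Gerstenhaber structure on Hochschild cochains.

## 0. Introduction

The polyvector fields on a manifold $M$ form a Gerstenhaber algebra under the wedge product and the Schouten bracket. For an associative algebra $A$ in place of $C^\infty(M)$, their role is played by the Hochschild complex $C^\bullet(A,A)$. This complex has a cup product and a bracket, but commutativity and the Leibniz rule hold only in cohomology [Ger].

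Noncommutative calculus in the sense of [TT] asks that such identities hold up to a coherent system of homotopies. It is built on the following theorem, which is due to Tamarkin [T] and is reproved as Theorem 0.1 of [TT]. Both proofs require characteristic zero. Our ground ring is any commutative $\mathbb Q$-algebra.

**Theorem 0.1.** *For every associative (or $A_\infty$) algebra $A$, the complex $C^\bullet(A,A)$ has a $G_\infty$ structure whose operations $m_{k_1,\dots,k_p}$ have the following properties.*

1. *With the usual signs, $m_1$ is the Hochschild differential, $m_{1,1}$ is the Gerstenhaber bracket, and $m_2$ is the symmetrized cup product.*
2. *$m_{k_1,\dots,k_p}=0$ for $p\ge3$. In particular, the underlying $L_\infty$ algebra is the differential graded Lie algebra $C^{\bullet+1}(A,A)$.*
3. *Every operation other than $m_1$ is a rational linear combination of brace trees, with coefficients independent of $A$.*

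Thus the induced structure on $HH^\bullet(A,A)$ is Gerstenhaber's. For $A=C^\infty(M)$, property 3 allows us to restrict to multidifferential cochains, and in cohomology we obtain the wedge product and the Schouten bracket (cf. [HKR]).

Earlier proofs are of two kinds. Those of [T] and [TT] apply Etingof–Kazhdan quantization or dequantization [EK] to the bar construction of $C^\bullet(A,A)$. Quantization has since been simplified (cf. [Se], [PS]), but it still starts from a Drinfeld associator.

The other proofs combine two theorems. One identifies the operad $\mathrm{Br}$ of brace trees, up to quasi-isomorphism, with the chain operad $\mathrm{Ch}(\mathcal D)$ of little disks ([KS], [MS], [BF]). The other is the formality of $\mathrm{Ch}(\mathcal D)$, proved with associators [T1], graph integrals ([K], [LV]), the Grothendieck–Teichmüller group [P], or logarithmic geometry ([V], [DPP]).

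Let $\mathrm{Ger}$ be the Gerstenhaber operad. Call a morphism from the operad of $L_\infty$ algebras, with bracket of degree $-1$, to an operad $P$ an *$L_\infty$ element* of $P$. We argue as follows.

A) An $L_\infty$ element of $\mathrm{Br}\otimes\mathrm{Ger}$ gives a $G_\infty$ structure on every $\mathrm{Br}$-algebra.

B) The Gerstenhaber bracket lifts to an $L_\infty$ element of $\mathrm{Br}\otimes\mathrm{Ch}(\mathcal D)$.

C) The second factor can be replaced by $\mathrm{Ger}$.

Step A) is a translation of the definition. Steps B) and C) are the next two statements.

**Theorem 0.2.** *The operad $\mathrm{Br}\otimes\mathrm{Ch}(\mathcal D)$ has an $L_\infty$ element whose binary term has nonzero components in both $H^{-1}(\mathrm{Br}(2))\otimes H_0(\mathcal D(2))$ and $H^{0}(\mathrm{Br}(2))\otimes H_1(\mathcal D(2))$.*

**Theorem 0.3.** *Over $\mathbb Q$, the operads $\mathrm{Ch}(\mathcal D)$ and $\mathrm{Ger}$ are connected by a chain of quasi-isomorphisms.*

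The gain from A) and B) is that $\mathrm{Br}$ never has to be compared with $\mathcal D$. We do not even need its cohomology in arity greater than two (cf. [DW]). We only need certain sets of disks to be contractible, and they deform into convex sets. These sets are variants of Berger's cells [Be], used here as acyclic carriers. Step A) is Koszul duality as in [GK], and B) reflects the self-duality of little disks (cf. [GJ], [F]).

Theorem 0.3 is known, and the idea of proving it with Arnold's logarithmic forms is Beilinson's. Vaintrob [V] and Dupont, Panzer and Pym [DPP] carried it out with logarithmic schemes; these are the closest predecessors of Section 3. Regularized integrals of such forms are studied in [ARTW] and [DPP1]. We pull the forms back to the cubes of the Boardman–Vogt resolution, where the singularities are just $\log u$ and $du/u$. No compactification is then needed.

Beyond the definition of $\mathrm{Br}$ and its action, we quote the theorems of Arnold and Cohen on the homology of $\mathcal D$, and the general fact that formality descends along field extensions. The last is unnecessary if the ground ring contains $\mathbb C$.

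The formality theorems for cochains and chains in Sections 3 and 4 of [TT] are derived there from Theorem 0.1 and its brace form, property 3. We do not repeat those derivations.

## 1. Homotopy Gerstenhaber algebras and $L_\infty$ elements

Complexes are graded cohomologically, so $p$-chains have degree $-p$. Signs follow the Koszul rule. An operad $P$ consists of complexes $P(I)$ over a field of characteristic zero, indexed by finite sets with $|I|\ge2$, and of compositions
$$\circ_S:P(I/S)\otimes P(S)\to P(I),\qquad S\subset I,\quad 2\le|S|<|I|.$$
Here $I/S$ is obtained by collapsing $S$ to one element $*$. We write $P(n)$ for $P(\{1,\dots,n\})$. Tensor products of operads are taken arity by arity. The space $\mathrm{Ger}(2)$ is spanned by the product $\mu$, of degree $0$, and the bracket $\lambda$, of degree $-1$. Both are symmetric.

**Definition 1.1.** An $L_\infty$ element of $P$ is a family $\alpha_I\in P(I)$ of degree $3-2|I|$, invariant under bijections, such that
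$$d\alpha_I+\sum_S\alpha_{I/S}\circ_S\alpha_S=0.\tag{1.1}$$

**Lemma 1.2.** *A $G_\infty$ structure on a complex $V$, with $m_1$ the given differential, is the same as an $L_\infty$ element $\alpha$ of $\mathrm{End}_V\otimes\mathrm{Ger}$. The operation $m_{k_1,\dots,k_p}$ is the component of $\alpha_n$, $n=\sum k_i$, along products of $p$ Lie words of lengths $k_1,\dots,k_p$. It has degree $3-p-n$.*

*Proof.* By Definition 1.1 of [TT], a $G_\infty$ structure is a square-zero derivation $\partial$ of degree one of the completed free Gerstenhaber algebra on $Y=V[2]^*$. As there, this is shorthand for the dual identities between multilinear operations on $V$.

The part of $\partial$ that produces $n$ letters is a map $Y\to\mathrm{Ger}(n)\otimes_{S_n}Y^{\otimes n}$. Dually, it is an invariant element $\alpha_n$ of $\mathrm{Hom}(V^{\otimes n},V)\otimes\mathrm{Ger}(n)$ of degree $3-2n$. The shift by two introduces no signs. Applying $\partial$ to one letter of a word composes in both tensor factors at once, so $\partial^2=0$ on generators is (1.1). Finally, a product of $p$ Lie words has degree $p-n$ in $\mathrm{Ger}(n)$. ∎

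**Lemma 1.3.** *Let $f:P\to Q$ be a quasi-isomorphism of operads and $\beta$ an $L_\infty$ element of $Q$. Then $P$ has an $L_\infty$ element $\alpha$ with $f(\alpha_2)$ cohomologous to $\beta_2$. If $f$ is surjective, one can arrange that $f(\alpha)=\beta$.*

*Proof.* Let $f$ be surjective, and suppose that $\alpha$ has been found in arities less than $n$. The sum $R$ in (1.1) is then an invariant cocycle. Indeed, in $dR$ the terms with nested subsets cancel by associativity, and those with disjoint subsets cancel because the $\alpha$'s are odd. Choose an invariant lift $x$ of $\beta_n$. Then $dx+R$ is an invariant cocycle of the acyclic complex $\ker f$, so it equals $dy$ for an invariant $y\in\ker f$. Put $\alpha_n=x-y$.

In general, let $P'=\{(x,y)\in P\times Q[t,dt]:y|_{t=0}=f(x)\}$. Evaluation at $t=1$ is a surjective quasi-isomorphism $P'\to Q$. Lift $\beta$ to $P'$ and project to $P$. The values of a cocycle of $Q[t,dt]$ at $0$ and $1$ are cohomologous, which gives the claim about $\alpha_2$. ∎

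Hence an $L_\infty$ element can be carried along any chain of quasi-isomorphisms, preserving the class of its binary term.

## 2. Brace trees and little disks

We recall the operad $\mathrm{Br}$ of [KS], in the conventions of [DW, Section 3]. A *brace tree* on $I$ is a planar rooted tree with vertices labelled bijectively by $I$ and with $\nu\ge0$ further *neutral* vertices, each having at least two children. Its degree is $\nu+1-|I|$. These trees form a basis of $\mathrm{Br}(I)$, which is therefore finite dimensional and vanishes in degrees below $1-|I|$.

The operad acts on $C^\bullet(A,A)$ [DW1, Appendix B]: a labelled vertex carries a cochain, a neutral vertex carries the multiplication (or a higher $A_\infty$ product), and edges denote substitution. We use only the following parts of the definition.

- **(B1)** The differential $\delta T$ is a signed sum of trees with one more neutral vertex, each of which becomes $T$ when one edge is contracted.
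- **(B2)** The composite $T'\circ_ST''$ is a signed sum of trees that contain $T''$ as a subtree and become $T'$ when it is contracted to the vertex $*$.
- **(B3)** $\mathrm{Br}(2)$ has a basis $T_{12},T_{21}$ in degree $-1$ and $T_\cup,T_\cup^{op}$ in degree $0$. In $T_{12}$, vertex $2$ is the child of $1$. In $T_\cup$, the vertices $1$ and $2$ are the left and right children of a neutral vertex. The other two trees are their transposes, and $\delta T_{12}=-\delta T_{21}=\pm(T_\cup-T_\cup^{op})$.

The tree $T_\cup$ acts as the cup product. The cocycle $b=T_{12}+T_{21}$ acts as the Gerstenhaber bracket and satisfies the Jacobi identity in $\mathrm{Br}$. So $(b,0,0,\dots)$ is an $L_\infty$ element of $\mathrm{Br}$.

Let $\mathcal D(I)$ be the manifold of families of disjoint closed disks $B_i$, $i\in I$, in the open unit disk of $\mathbb C$. Denote their centers by $z_i$ and their radii by $r_i$. Composition inserts a configuration into $B_*$ by the map $z\mapsto z_*+r_*z$. Write $\mathrm{Ch}$ for smooth singular chains with rational coefficients. The shuffle product makes $\mathrm{Ch}(\mathcal D)$ an operad.

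In a planar rooted tree, say that $i$ is *below* $j$ if $i$ lies on the path from $j$ to the root. If neither of two vertices is below the other, then one is *to the left* of the other.

**Definition 2.1.** For a brace tree $T$, let $U_T\subset\mathcal D(I)$ be the open set of configurations such that, for all $i\ne j$ and all $p\in B_i$, $q\in B_j$,
$$\begin{aligned}&\operatorname{Im}(q-p)>0&&\text{if $i$ is below $j$},\\ &q-p\notin(-\infty,0]&&\text{if $i$ is to the left of $j$}.\end{aligned}$$

**Lemma 2.2.** *The set $U_T$ is contractible.*

*Proof.* Order $I$ by traversing $T$ depth first from the left. Then $i$ precedes $j$ whenever it is below $j$ or to the left of $j$. Choose real numbers $x_i\in(-1,1)$ increasing in this order. For $0\le t<1$, replace each $B_i$ by $(1-t)B_i+tx_i$. A difference $q-p$ in Definition 2.1 becomes
$$(1-t)(q-p)+t(x_j-x_i),\qquad x_j-x_i>0,$$
so the configuration stays in $U_T$.

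Since $|q-p|<2$, there is a single $t<1$ for which all of $U_T$ lands in the subset where $\operatorname{Re}(q-p)>0$ whenever $i$ is to the left of $j$. This subset is defined by $r_i>0$, $|z_i|+r_i<1$ and
$$\begin{aligned}&\operatorname{Im}(z_j-z_i)>r_i+r_j&&\text{if $i$ is below $j$},\\ &\operatorname{Re}(z_j-z_i)>r_i+r_j&&\text{if $i$ is to the left of $j$}.\end{aligned}$$
It is therefore convex. It is not empty, because it contains small disks centered at the points $(1+\sqrt{-1})x_i/2$. ∎

**Proposition 2.3.** *The spaces*
$$\mathcal U(I)=\bigoplus_T\,T\otimes\mathrm{Ch}(U_T)$$
*form a suboperad of $\mathrm{Br}\otimes\mathrm{Ch}(\mathcal D)$. The augmentation of chains gives a surjective quasi-isomorphism $\mathcal U\to\mathrm{Br}$.*

*Proof.* Contract a subtree of a planar rooted tree, and consider two vertices that remain distinct. If $i$ was below $j$, it is still below $j$. If $i$ was to the left of $j$, then either it still is, or one of the two is now below the other. The upper and lower half-planes both avoid $(-\infty,0]$. So in every case *the condition of Definition 2.1 after contraction implies the condition before contraction*.

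By (B1), it follows that $U_T\subset U_{\widetilde T}$ for every tree $\widetilde T$ in $\delta T$. Hence $\mathcal U(I)$ is a subcomplex.

Next let $T$ occur in $T'\circ_ST''$. We claim that $U_{T'}\circ_SU_{T''}\subset U_T$. For two labels in $S$, the condition is the same in $T$ as in $T''$, and it is preserved by $z\mapsto z_*+r_*z$. For any other pair it follows from (B2) and the observation above, since the inserted disks lie in $B_*$. Hence $\mathcal U$ is a suboperad.

Filter $\mathcal U(I)$ and $\mathrm{Br}(I)$ by the number of neutral vertices. The filtrations are finite, and the associated graded map is the sum of the augmentations $\mathrm{Ch}(U_T)\to\mathbb Q$. These are surjective quasi-isomorphisms by Lemma 2.2. ∎

**Proof of Theorem 0.2.** By Lemma 1.3, the element $(b,0,0,\dots)$ lifts to an $L_\infty$ element $\alpha$ of $\mathcal U\subset\mathrm{Br}\otimes\mathrm{Ch}(\mathcal D)$. Its binary term has the form
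$$\alpha_2=T_{12}\otimes c+T_{21}\otimes c'+T_\cup\otimes\gamma+T_\cup^{op}\otimes\gamma'.$$
Here primes denote transposition, $c$ is a $0$-chain of total weight one in $U_{T_{12}}$, and $\gamma$ is a $1$-chain in $U_{T_\cup}$. By (B3), the equation $d\alpha_2=0$ gives $\partial\gamma=\pm(c-c')$.

On $U_{T_\cup}$, the function $\theta=\arg(z_2-z_1)\in(-\pi,\pi)$ is single valued. Transposing a point of $U_{T_{12}}$ lowers $\theta$ by $\pi$. Since the form $d\theta$ on $\mathcal D(2)$ is invariant under transposition, we get $\int_\gamma d\theta=\int_{\gamma'}d\theta=\pm\pi$. Pairing $\alpha_2$ with the closed forms $1$ and $d\theta$ thus gives $b$ and $\pm\pi(T_\cup+T_\cup^{op})$. By (B3), both are nonzero in cohomology. ∎

## 3. Formality theorem for little disks

We work over $\mathbb C$ until the last step, and put $P=\mathrm{Ch}(\mathcal D)\otimes\mathbb C$. We shall construct quasi-isomorphisms of operads
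$$P\longleftarrow W\xrightarrow{\ J\ }\mathcal L^*\longleftarrow\mathrm{Ar}^*,\tag{3.1}$$
where $\mathrm{Ar}^*$ has zero differential.

### 3.1. Logarithmic forms

Let $\mathrm{Ar}(I)$ be the graded commutative algebra with generators $\omega_{ij}=\omega_{ji}$ of degree one, for $i\neq j$, and relations
$$(\omega_{ij}-\omega_{jk})(\omega_{jk}-\omega_{ki})=0$$
for distinct $i,j,k$. Arnold's theorem [A] says that $\omega_{ij}\mapsto d\log(z_i-z_j)$ is a quasi-isomorphism from $\mathrm{Ar}(I)$, with zero differential, to the complex valued forms on the configuration space of points in $\mathbb C$. The map taking centers is a homotopy equivalence, so the same holds for $\mathcal D(I)$.

Adjoin variables $\ell_i$ of degree zero and their differentials:
$$\mathcal L(I)=\mathrm{Ar}(I)\otimes\mathbb C[\ell_i,d\ell_i:i\in I].$$
Sending $\ell_i$ to $\log r_i$ extends Arnold's map to $\mathcal L(I)$. The extension is still a quasi-isomorphism, by the polynomial Poincaré lemma.

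Define morphisms of differential graded algebras $\Delta_S:\mathcal L(I)\to\mathcal L(I/S)\otimes\mathcal L(S)$ as follows. Primes and double primes refer to the two factors, and $\bar\imath$ is the image of $i$ in $I/S$.
$$\Delta_S\omega_{ij}=\begin{cases}d\ell'_*+\omega''_{ij},&i,j\in S,\\ \omega'_{\bar\imath\bar\jmath},&\text{otherwise,}\end{cases}\qquad\Delta_S\ell_i=\begin{cases}\ell'_*+\ell''_i,&i\in S,\\ \ell'_i,&\text{otherwise.}\end{cases}$$

These formulas respect the relations, which are symmetric in $i,j,k$ up to sign. If all three indices lie in $S$, the terms $d\ell'_*$ cancel. If exactly $i$ and $j$ do, then $\omega_{jk}-\omega_{ki}$ goes to zero. If at most one does, the relation goes to a relation.

The maps $\Delta_S$ are coassociative. Indeed, iterating them along a tree, in any order, sends $\ell_i$ to the sum of the $\ell$'s on the path from the root to $i$. It sends $\omega_{ij}$ to the $\omega$ at the vertex where the paths to $i$ and $j$ separate, plus the $d\ell$'s on their common part.

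So the graded dual $\mathcal L^*$ is an operad. Setting $\ell_i=d\ell_i=0$ gives cocompositions on $\mathrm{Ar}$ and a quasi-isomorphism $\mathcal L\to\mathrm{Ar}$ that respects them. Its dual is the right arrow of (3.1).

**Remark 3.1.** The $\ell_i$ are needed because insertion into a disk adds $d\log r_*$ to $d\log(z_i-z_j)$. They play the role of the homotopy fiber by which [V] passes from framed to unframed disks.

### 3.2. The Boardman–Vogt resolution

We recall the construction (cf. [BM]). Let $\tau$ be a rooted tree with leaves $I$, in which every vertex has at least two inputs, and let $E$ be its set of internal edges. The complex $W(I)$ is spanned by the tensors
$$w=\Big(\bigotimes_v\sigma_v\Big)\otimes F.$$
Here $\sigma_v\in P(\text{inputs of }v)$, and $F$ is an oriented face of the cube $[0,1]^E$, regarded as a cellular chain. Denote the coordinates of the cube by $u_e$. If $u_e=1$ on $F$, we identify $w$ with the element obtained by contracting $e$ and composing the labels at its ends. Composition in $W$ is grafting, with $u_e=0$ on the new edge.

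Composing all labels and applying the augmentation to $F$ gives a morphism $W\to P$. Trees with one vertex give a section $P(I)\subset W(I)$. Filter $W(I)$ by the number of vertices. In the associated graded complex, each internal edge contributes the acyclic tensor factor of chains of $[0,1]$ relative to $\{1\}$. So the section and the morphism $W\to P$ are quasi-isomorphisms.

### 3.3. Integration

Let the $\sigma_v$ be smooth simplices, and let $X$ be the product of their domains. Define
$$\varphi:X\times(0,1]^E\to\mathcal D(I)$$
by composing the configurations $\sigma_v$ along $\tau$, where the configuration inserted through an edge $e$ is first multiplied by $u_e$.

Let $E_i$ be the set of internal edges between the leaf $i$ and the root. Then
$$r_i=g_i\prod_{e\in E_i}u_e,\qquad z_i-z_j=g_{ij}\prod_{e\in E_i\cap E_j}u_e,\tag{3.2}$$
where $g_i>0$ and $g_{ij}\ne0$ are smooth on the *closed* space $X\times[0,1]^E$. Indeed, $g_i$ is a product of radii of the $\sigma_v$. The function $g_{ij}$ is a product of such radii times a difference of two points. These points lie in two different disks of $\sigma_v$, where $v$ is the vertex at which the paths to $i$ and $j$ separate, and they remain there when some $u_e$ vanish.

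Call a form *logarithmic* if it is a polynomial in the $\log u_e$ and $d\log u_e$ whose coefficients are smooth forms on $X\times[0,1]^E$. By (3.2), $\varphi^*a$ is logarithmic for every $a\in\mathcal L(I)$. Let $\mathcal I_e$ be the ideal of logarithmic forms generated by $u_e$, $\log u_e$ and $d\log u_e$. It contains $du_e=u_e\,d\log u_e$.

For small $\varepsilon>0$, let $F_\varepsilon$ be the face of $[\varepsilon,1]^E$ that corresponds to $F$. Functions of the form
$$h(\log\varepsilon)+O(\varepsilon|\log\varepsilon|^N),\qquad h\text{ a polynomial},\quad N\ge0,\tag{3.3}$$
form a ring. The polynomial $h$ is uniquely determined, and the *constant term* $h(0)$ is a ring homomorphism.

**Lemma 3.2.** *For a logarithmic form $\eta$, the integral $\int_{X\times F_\varepsilon}\eta$ has the form (3.3). If $u_e=0$ on $F$ and $\eta\in\mathcal I_e$, its constant term is zero.*

*Proof.* Substitute the coordinates that equal $1$ on $F$, and integrate over $X$. This leaves a sum of integrals of functions $f(u)\prod(\log u_e)^{n_e}$, with $f$ smooth on the closed cube. Each remaining variable is either set to $\varepsilon$ or integrated over $[\varepsilon,1]$ against $du_e/u_e$.

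Write $f=f|_{u_e=0}+u_ef_e$ for each $e$ in turn. We may then assume that $f$ depends only on the variables in a subset $E_0$ and is divisible by their product. A variable outside $E_0$ contributes a factor that is polynomial in $\log\varepsilon$. If a variable in $E_0$ is set to $\varepsilon$, the integral is $O(\varepsilon|\log\varepsilon|^N)$. Otherwise the integral in the variables of $E_0$ converges absolutely as $\varepsilon\to0$, with an error of that order. This proves the first claim.

For the second, $u_e=\varepsilon$ on $F_\varepsilon$. Hence $d\log u_e$ restricts to zero, while $u_e$ and $\log u_e$ come out of the integral as factors $\varepsilon$ and $\log\varepsilon$. ∎

For $w\in W(I)$ and $a\in\mathcal L(I)$, put
$$J_\varepsilon(w)(a)=\int_{X\times F_\varepsilon}\varphi^*a,\qquad J(w)(a)=\text{the constant term of }J_\varepsilon(w)(a).$$

**Proposition 3.3.** *The map $J:W\to\mathcal L^*$ is a quasi-isomorphism of operads.*

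*Proof.* At $u_e=1$, the map $\varphi$ is the one attached to the contracted tree, and the shuffle product triangulates a product of simplices. So $J_\varepsilon$ respects the identifications in $W$. It commutes with relabelling, and it is a chain map by the ordinary Stokes formula on $X\times F_\varepsilon$. Taking constant terms, we see that $J$ has the same properties.

Let $w=w'\circ_Sw''$, with new edge $e$, and let $\varphi',\varphi''$ be the maps attached to $w',w''$. For $i\in S$ we have
$$z_i=z'_*+u_er'_*z''_i,\qquad r_i=u_er'_*r''_i,\tag{3.4}$$
and the other disks are those of $\varphi'$. We claim that
$$\varphi^*a\equiv(\varphi'\times\varphi'')^*\Delta_Sa\pmod{\mathcal I_e}.\tag{3.5}$$

Both sides are multiplicative in $a$, so it suffices to check generators. For $\ell_i$, for $d\ell_i$, and for $\omega_{ij}$ with $i,j\in S$, the claim follows at once from (3.4).

For any other pair $i,j$, the edge $e$ is not in $E_i\cap E_j$. So $z_i-z_j$ and $z'_{\bar\imath}-z'_{\bar\jmath}$ have the same monomial in (3.2). Their ratio $g_{ij}/g'_{\bar\imath\bar\jmath}$ is smooth and nowhere zero on $X\times[0,1]^E$, and by (3.4) it equals $1$ at $u_e=0$. It is therefore $1+u_eq$ with $q$ smooth. The two sides of (3.5) differ by
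$$d\log(1+u_eq)=\frac{q\,du_e+u_e\,dq}{1+u_eq}\in\mathcal I_e,$$
and (3.5) follows.

Now integrate (3.5) over $X\times F_\varepsilon$. By Lemma 3.2, the two integrals have the same constant term. By Fubini's theorem, the right hand integral is $(J_\varepsilon(w')\otimes J_\varepsilon(w''))(\Delta_Sa)$. The constant term is multiplicative, so $J(w)=J(w')\circ_SJ(w'')$.

Finally, on $P(I)\subset W(I)$ the map $J$ is plain integration of forms over chains. This is a quasi-isomorphism by the theorems of de Rham and Arnold. ∎

**Proof of Theorem 0.3.** By (3.1), the operad $\mathrm{Ch}(\mathcal D)\otimes\mathbb C$ is formal, that is, connected to its homology by quasi-isomorphisms of operads. We use descent [GNPR, Theorem 6.2.1]: an operad as in Section 1, with finite dimensional homology in each arity, is formal if it becomes formal after an extension of the ground field. Hence $\mathrm{Ch}(\mathcal D)$ is formal over $\mathbb Q$. By Cohen's theorem [C], its homology operad is isomorphic to $\mathrm{Ger}$. ∎

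## 4. The homotopy Gerstenhaber structure on Hochschild cochains

**Proof of Theorem 0.1.** Tensor the chain of quasi-isomorphisms from Theorem 0.3 with $\mathrm{Br}$. By Lemma 1.3, we can carry the element of Theorem 0.2 along it to an $L_\infty$ element $\alpha$ of $\mathrm{Br}\otimes\mathrm{Ger}$. Write
$$\alpha_2=x\otimes\mu+y\otimes\lambda.$$
Here $x$ and $y$ are symmetric cocycles of $\mathrm{Br}(2)$, of degrees $-1$ and $0$. Both are nonzero by Theorem 0.2. By (B3), $x$ is a multiple of $b$, and $y$ is a multiple of $T_\cup+T_\cup^{op}$.

Rescaling $\mu$ and $\lambda$ by arbitrary nonzero rational numbers is an automorphism of $\mathrm{Ger}$. So we may assume that
$$x=\pm b,\qquad y=\pm\tfrac12(T_\cup+T_\cup^{op}),$$
with whichever signs our conventions require.

Apply the action of $\mathrm{Br}$ on $C^\bullet(A,A)$ to the first factor of $\alpha$. By Lemma 1.2, the result is a $G_\infty$ structure. It has properties 1 and 3 by construction.

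For property 2, the operation $m_{k_1,\dots,k_p}$ comes from an element of $\mathrm{Br}(n)$ of degree $3-p-n$. If $p\ge3$, this degree is less than $1-n$, so the element is zero. In particular all higher brackets $m_{1,\dots,1}$ vanish, and the underlying $L_\infty$ structure consists of the Hochschild differential and the Gerstenhaber bracket. ∎
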